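\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,a4wide,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fz}{\mathfrak z}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Almost symmetric submanifolds and polar representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

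\begin{document}

\begin{abstract}
We give a more elementary proof of the theorem of Gorodski and Olmos on
homogeneous almost symmetric submanifolds of Euclidean space. For full
irreducible compact ones we obtain:
\begin{itemize}
\item Structure: Two matrix identities show that the group of the
submanifold is polar unless the codimension is three. Rank rigidity, the
normal holonomy theorem and canonical connections are not needed.
\item Uniqueness: In codimension at least three there is only one almost
symmetry at each point.
\item Classification: The list of examples follows without treating the
symmetric spaces, or the representations of cohomogeneity three, one at
a time.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Reflect Euclidean space in the affine normal space of a submanifold $M$ at
one of its points. If $M$ is carried to itself whichever point is chosen,
one says that $M$ is \emph{(extrinsically) symmetric}. By a theorem of
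Ferus~\cite{Fe}, the compact symmetric submanifolds are orbits of
\emph{s-representations}, the isotropy representations of semisimple
symmetric spaces. The orbits that occur had been listed by Kobayashi and
Nagano~\cite{KN}, and Eschenburg and Heintze~\cite{EH} later gave a short
Lie-theoretic proof of Ferus' theorem.

Gorodski and Olmos~\cite{GO1} let the reflection fix one tangent direction
as well. Thus an \emph{almost symmetry} of $M$ at $p$ is a reflection that
preserves $M$ and has fixed point set $p+\nu_pM+\R e$ for some unit vector
$e\in T_pM$, and $M$ is \emph{almost symmetric} if each of its points has
one. Their main theorem describes the full irreducible compact homogeneous
examples: outside codimension three, they are very singular orbits of
s-representations. The inhomogeneous examples are studied
in~\cite{GO1,GO2} and will not concern us.

The proof in~\cite{GO1}, the only one we know of, compares the slice
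representation of $M$ with its normal holonomy. It uses the
characterization of s-orbits by canonical connections~\cite{OS}, a
factorization of normal parallel transport, the normal holonomy
theorem~\cite{O1}, and the rank rigidity theorem~\cite{O2}, which rests on
Thorbergsson's theorem~\cite{Th}. For the uniqueness of the almost symmetry
it also uses Vittone's theorem on nullity distributions~\cite{Vi}.

Our purpose is to replace all these tools by linear algebra. An almost
symmetry $\sigma$ decomposes the Lie algebra of the group of $M$ as
$\g_p+\m+\R Z$, where $\m$ maps normal vectors to tangent vectors. The only
obstruction to polarity turns out to come from $Z$. To analyse it, we
extend the shape operators to a family of matrices $B_v$ indexed by the
fixed vectors of $\sigma$. If the group is not polar, two identities among
the $B_v$ force the fixed space of $\sigma$ to have dimension four. The
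outside results needed for the structure theorem are Dadok's theorem on
polar representations and the standard description of s-orbits.

Several ideas are borrowed. Splitting the Lie algebra under the reflection
goes back to~\cite{Fe,EH}. From~\cite{GO1} we take the observation that two
almost symmetries at one point force an s-orbit, the use of their product,
the passage to a symmetric focal orbit, the reduction to automorphisms in
the classification, and the examples. The fixed space of $\sigma$ is akin
to the generalized sections of~\cite{GOT}. The theorems that copolarity one
forces cohomogeneity three~\cite{GOT,GL,PP} are close in spirit to
Lemma~\ref{four} below, but we do not use them.

\section{Main results}

Submanifolds are connected, and homogeneous means extrinsically
homogeneous. As in~\cite[\S5]{GO1}, $M$ has dimension at least two; for a
curve the reflection above is the identity. The remaining terminology is
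recalled in section~\ref{prelim}. We begin with the structure theorem.

\begin{thm}[{\cite[Theorem~2.1]{GO1}}]\label{struct}
Let $M$ be an almost symmetric submanifold of Euclidean space which is
compact, homogeneous, full and irreducible, and has codimension at least
two.
\begin{itemize}
\item[(a)] Unless its codimension is three, $M$ is an orbit of an
irreducible s-representation.
\item[(b)] If $M$ is an s-orbit, it is most singular or almost most
singular.
\item[(c)] If $M$ is almost most singular, it is a holonomy tube $(N)_\xi$
over a symmetric submanifold $N$ with $\dim N=\dim M-1$. Up to a multiple
of the position vector, $\xi$ lies in a two-dimensional irreducible factor
of the normal holonomy of $N$. The multiple can be taken to be zero, except
when $M$ is homothetic to the $SO(m)$-conjugacy class of
$\diag(1,-1,0,\dots,0)$ with $m\geq4$.

Conversely, if $N$ is symmetric and $\xi\neq0$ is a short vector in such a
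factor, then $(N)_\xi$ is almost symmetric.
\item[(d)] If the codimension is at least three, and in particular if $M$
is not an almost most singular s-orbit, then the almost symmetry at each
point is unique, and so commutes with the isotropy group. In codimension
two uniqueness can fail.
\end{itemize}
\end{thm}

Parts (a) and (d) are slightly stronger than in~\cite{GO1}. The position
vector is not mentioned there in part~(c), but Remark~\ref{radial} shows
that the exceptional orbit needs it.

The same methods give the classification
of~\cite[Theorem~2.2]{GO1}, in the following form.

\begin{thm}\label{classif}
\begin{itemize}
\item[(a)] Let $\fl$ be a real simple Lie algebra of real rank at least
two. The s-orbit through a point $p\neq0$ of a Cartan subspace is almost
symmetric exactly in these cases:
\[
\begin{array}{cll}
 & \fl & p\\ \hline
\mathrm{(i)} & \text{longest roots have multiplicity }1
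   & \text{a multiple of a longest root}\\
\mathrm{(ii)} & \text{split }\g_2 & \text{a multiple of a short root}\\
\mathrm{(iii)} & \mathfrak{sl}(m,\R),\ m\geq3
   & \text{eigenvalue multiplicities }1,\,1,\,m-2\\
\mathrm{(iv)} & \so(3,2) & \text{regular}
\end{array}
\]
\item[(b)] If $M$ is as in Theorem~\ref{struct} and is not an s-orbit, then
it is a principal orbit of one of
\[
(SO(m),\R^m\oplus\R^m),\ m\geq3;\quad (U(2),\C^2\oplus\R^3);\quad
(U(1)\times SU(2)\times U(1),\C^2\oplus\C^2).
\]
All principal orbits of these representations are almost symmetric.
\end{itemize}
\end{thm}

In the table of~\cite{GO1}, cases (iii) and (iv) are rows 7 and 8, case
(ii) falls under row 2, and the other entries belong to case (i). Case (i)
corresponds to the contact gradings of $\fl$ (see~\cite{AG}). It includes
an orbit for $\so^*(2m)$, which is found in~\cite[\S7]{GO1} but is absent
from that table. We do not repeat the isotropy data tabulated there.

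Theorem~\ref{struct} is proved in section~\ref{proof}. The last two
sections serve only for Theorem~\ref{classif}.

\section{Preliminaries}\label{prelim}

A submanifold of a Euclidean space $V$ is \emph{full} if it lies in no
affine hyperplane, and \emph{irreducible} if it is not an extrinsic product
of submanifolds of positive dimension. For a compact submanifold we put the
origin at the barycenter, so that the isometries preserving it are linear.

\subsection{Orbits and polar representations}
Let $G\subset SO(V)$ be compact and connected, and let $T=\g p$ and
$\nu=T^\perp$ be the tangent and normal spaces of $Gp$ at $p$. The space
$\nu$ meets every orbit, namely at a maximum of $\ip{\cdot}{p}$. We write
$\alpha$ for the second fundamental form. The shape operators $A_\xi$,
$\xi\in\nu$, satisfy
\begin{equation}\label{shape}
A_\xi(Xp)=-(X\xi)^T\quad(X\in\g),\qquad
A_{X\xi}=[X,A_\xi]\quad(X\in\g_p).
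\end{equation}
The \emph{slice representation} is the action of the connected isotropy
group $G_p^0$ on $\nu$. A \emph{section} is a subspace $\fb\subset V$ that
meets all orbits and satisfies $\g\fb\perp\fb$, and $G$ is \emph{polar} if
it has one.

\begin{thm}[Dadok \cite{D}; see also \cite{PT}]\label{dadok}
Let a compact connected Lie group have a polar representation with section
$\fb$. On the orthogonal complement of its fixed vectors, the group has the
same orbits as an s-representation. The stabilizer of $\fb$ acts on $\fb$
as a finite reflection group, the Weyl group, whose fixed vectors are those
of the whole group.
\end{thm}

\subsection{Orbits of s-representations and holonomy tubes}
General references are~\cite{BCO,He}. An s-representation is the action of
a connected group $K$ on $V$ given by a Cartan decomposition
$\fl=\fk\oplus V$ of a real semisimple Lie algebra. Its orbits are products
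of orbits of the irreducible factors, so a full irreducible s-orbit comes
from an irreducible s-representation. Assume from now on that $K$ acts
irreducibly.

Fix a Cartan subspace $\fa\subset V$, regard the restricted roots as a
subset $\Delta$ of $\fa$, and write
$V=\fa\oplus\sum_{\lambda>0}V_\lambda$. For $0\neq q\in\fa$ the tangent
space and the shape operators of $Kq$ are given by
\begin{equation}\label{roots}
T_q(Kq)=\sum_{\lambda>0,\ \ip{\lambda}{q}\neq0}V_\lambda,\qquad
A_a|_{V_\lambda}=-\frac{\ip{\lambda}{a}}{\ip{\lambda}{q}}\,\Id
\quad(a\in\fa).
\end{equation}
The roots not orthogonal to $q$ span $\fa$, and every normal vector lies in
a Cartan subspace containing $q$. So no nonzero normal vector has zero
shape operator; that is, \emph{the values of $\alpha$ span the normal
space}.

Put $\Delta_q=\Delta\cap q^\perp$ and $\fz_q=\fa\cap\Delta_q^\perp$. Then
$\fz_q$ is the span of the smallest face of a Weyl chamber containing $q$.
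The orbit is \emph{most singular} if $\dim\fz_q=1$, and \emph{almost most
singular} if $\dim\fz_q=2$. Its slice representation is the sum of the
trivial representation on $\fz_q$ and an s-representation with roots
$\Delta_q$ and root spaces $V_\lambda$.

The \emph{holonomy tube} $(N)_\xi$ of a submanifold $N$ through
$\xi\in\nu_qN$ consists of the points $q'+\xi'$, where $\xi'\in\nu_{q'}N$
is a normal parallel translate of $\xi$. If $\xi$ is short, its tangent
space at $q+\xi$ is the sum of $T_qN$ and the tangent space to the normal
holonomy orbit of $\xi$. For $N=Kq$ as above, the restricted normal
holonomy acts as the slice representation, and $(Kq)_\xi=K(q+\xi)$ for
every $\xi$~\cite{HO,BCO}.

\section{The proof of Theorem~\ref{struct}}\label{proof}

Let $G$ be the identity component of the group of \emph{all} orthogonal
maps of $V$ that preserve $M$. Fix $p\in M$, an almost symmetry $\sigma$ at
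$p$, and a unit vector $e\in T$ fixed by $\sigma$. The eigenspaces of
$\sigma$ for $+1$ and $-1$ are
\[ \Sigma=\nu\oplus\R e\qquad\text{and}\qquad D=T\cap e^\perp\neq0. \]
The shape operators commute with $\sigma$, so they preserve $D$ and $\R e$.

Let $\g=\h\oplus\m$ be the decomposition into the $(\pm1)$-eigenspaces of
$\Ad_\sigma$; it is orthogonal for the trace form. The elements of $\h$
preserve $\Sigma$ and $D$, and those of $\m$ map each into the other. Hence
$\h p=\R e$ and $\m p=D$. Choose any $Z\in\h$ with $Zp=e$. Then
\begin{equation}\label{split}
\g=\g_p+\m+\R Z,\qquad \m\nu\perp\nu.
\end{equation}
Since $\nu$ meets all orbits, it follows that
\begin{equation}\label{crit}
\text{a section $\fb$ of the slice representation with $Z\fb\perp\fb$ is a
section for $G$.}
\end{equation}
We also note that, by skew-symmetry,
\begin{equation}\label{basic}
\ip{[X,X']v}{w}=\ip{Xv}{X'w}-\ip{X'v}{Xw}\qquad(X,X'\in\g,\ v,w\in V).
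\end{equation}

\begin{lem}\label{cyclic}
\begin{itemize}
\item[(i)] $\sigma$ preserves every $G$-orbit in $V$.
\item[(ii)] No proper $G$-invariant subspace of $V$ contains $e$.
\item[(iii)] $[\m,\m]p=\R e$, and $\m$ annihilates no nonzero vector of
$\Sigma$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The map $\sigma$ normalizes $G$ and fixes a point of each orbit.

(ii) Let $V=V_1\oplus V_2$ be an invariant orthogonal splitting with
$e\in V_1$, and write $p=p_1+p_2$. By (i), $\sigma$ preserves $V_1$ and
$V_2$. So $D$, and with it $T$, is the sum of its projections to $V_1$ and
$V_2$. Thus $M$ has the same dimension as $Gp_1\times Gp_2$, and equals it.
As $M$ is full and irreducible, $V_2=0$.

(iii) The subspace $V_0=\{v\in\Sigma:\m v=0\}$ is proper and $G$-invariant,
so $e\notin V_0$. Suppose that $[\m,\m]p=0$. Then we may take $Z$
orthogonal to the ideal $\m+[\m,\m]$, so that $Z$ commutes with $\m$. For
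$X,X'\in\m$, $v=p$ and $w=Zp$, equation~\eqref{basic} becomes
$0=2\ip{Xp}{ZX'p}$. Hence $\m e=Z\m p=0$, a contradiction. Therefore
$e\in[\m,\m]p\subset\m V\subset V_0^\perp$, and (ii) gives $V_0=0$.
\end{proof}

Call $\xi\in\nu$ \emph{generic} if $A_\xi|_D$ has the largest possible
number of distinct eigenvalues. This condition is open, and is preserved by
rescaling and by adding multiples of $p$.

\begin{lem}\label{generic}
Let $\xi$ be generic, and let $x\in D$ be any eigenvector of $A_\xi$.
\begin{itemize}
\item[(i)] If $a\in\nu$ and $a\perp\g\xi$, then $x$ is an eigenvector of
$A_a$.
\item[(ii)] If the slice representation is not polar, then
$\alpha(x,x)\perp Z\xi$, and there is $\eta\in\nu$ with
$\eta\perp\g_p\xi$ and $\ip{Z\xi}{\eta}=1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By~\eqref{shape} and~\eqref{basic} with $X,X'\in\m$, the operators
$A_\xi$ and $A_a$ commute on $D$. Moreover $A_a$ is scalar on each
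eigenspace of $A_\xi|_D$, since otherwise $A_{\xi+ta}|_D$ would have more
eigenvalues for small $t\neq0$.

(ii) Put $\fb=\nu\cap(\g_p\xi)^\perp$ and
$\fb'=\nu\cap(\g\xi)^\perp=\fb\cap(Z\xi)^\perp$. Let $\fc$ be the span of
the vectors $\alpha(x,x)$ for all $x$ as in the statement. By (i),
\[ \ip{\alpha(x,x)}{Xa}=\ip{[X,A_a]x}{x}=0\qquad(X\in\g_p,\ a\in\fb'). \]
So $\g_p\fb'\perp\fc$, and $\fc\subset\fb$ because $\xi\in\fb'$. If
$a\in\fb'$ is orthogonal to $\fc$, then $A_a|_D=0$, and $a=0$ by
Lemma~\ref{cyclic}(iii). Hence $\dim\fc\geq\dim\fb'\geq\dim\fb-1$.

Suppose that $\fb'+\fc=\fb$. Both summands have codimension at most one, so
$\fb'\wedge\fc$ spans $\Lambda^2\fb$, and therefore $\g_p\fb\perp\fb$.
Being a normal space, $\fb$ meets all orbits of the slice representation,
so it is a section. This is excluded. Thus $\fc\subset\fb'\neq\fb$, which
is the assertion.
\end{proof}

\begin{lem}\label{two}
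If $Z$ can be chosen with $Z\nu\perp\nu$, then $G$ is polar. Such a choice
exists if there is a second almost symmetry at $p$.
\end{lem}

\begin{proof}
If $Z\nu\perp\nu$, there is no $\eta$ as in Lemma~\ref{generic}(ii). So the
slice representation is polar, and~\eqref{crit} applies. A second almost
symmetry has its own spaces $\m'$ and $D'\neq D$. Pick $X\in\m'$ with
$\ip{Xp}{e}=1$. Then $X\nu\perp\nu$, and the $\h$-component of $X$ is the
desired $Z$.
\end{proof}

\subsection{Part (a)}
If $G$ is polar, then $M$ is an orbit of an irreducible s-representation by
Theorem~\ref{dadok}. So \emph{we assume in this subsection that $G$ is not
polar}, and prove that $\dim\nu=3$.

By Lemma~\ref{two}, $\sigma$ is unique, so it commutes with $G_p$. Hence
$\g_p\subset\h$ and $\g_pe=0$, and so $[Z,\g_p]\subset\g_p$. Let $\nu_0$ be
the space of normal vectors annihilated by $\g_p$. The corresponding
subspace of $\Sigma$ is $\Sigma_0=\nu_0\oplus\R e$, and $Z$ preserves it.

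The map $X\mapsto Xp$ is now an isomorphism from $\m$ to $D$. So we can
define endomorphisms of $D$ by
\[
B_v(Xp)=Xv\quad(X\in\m,\ v\in\Sigma),\qquad J=B_e,\qquad\Omega=J-J^t.
\]
Note that $B_p=\Id$, and that $B_\xi=-A_\xi|_D$ is symmetric for
$\xi\in\nu$. Here are the two identities on which the proof rests.

\begin{lem}\label{ident}
We have $\Omega\neq0$, and for $v,w\in\Sigma$ with $w\perp\g_pv$,
\begin{equation}\label{I}
B_v^tB_w-B_w^tB_v=\ip{Zv}{w}\,\Omega.
\end{equation}
An element $Y\in\so(V)$ commuting with $\sigma$ satisfies
$[Y,\m]\subset\m$ if and only if
\begin{equation}\label{II}
B_{Yv}=[Y|_D,B_v]+B_vB_{Yp}\qquad\text{for all }v\in\Sigma.
\end{equation}
In particular, \eqref{II} holds for all $Y\in\h$.
\end{lem}

\begin{proof}
Let $X,X'\in\m$, $x=Xp$ and $x'=X'p$. Equation~\eqref{basic} reads
\[ \ip{[X,X']v}{w}=\ip{x}{(B_v^tB_w-B_w^tB_v)x'}. \]
The case $v=p$, $w=e$ shows that $[X,X']\in\ip{x}{\Omega x'}Z+\g_p$.
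Substituting this back gives~\eqref{I}, and $\Omega\neq0$ by
Lemma~\ref{cyclic}(iii).

The map $[Y,X]$ is skew and anticommutes with $\sigma$, so it is determined
by its restriction to $\Sigma$. It therefore lies in $\m$ exactly when
$[Y,X]v=B_v([Y,X]p)$ for all $v\in\Sigma$. Written out, this says
$YB_vx-B_{Yv}x=B_v(Yx-B_{Yp}x)$, which is~\eqref{II}.
\end{proof}

Taking $p$ or $e$ as the first vector in~\eqref{I}, we get
\begin{equation}\label{special}
B_w-B_w^t=\ip{w}{e}\,\Omega\quad(w\in\Sigma),\qquad
B_wJ=J^tB_w\quad(w\in\nu,\ w\perp Ze).
\end{equation}
Since $\ip{Ze}{p}=-1$, any normal vector can be made orthogonal to $Ze$ by
adding a multiple of $p$.

\begin{lem}\label{eigen}
If $x\in D$ is a common eigenvector of the $B_v$ with $v\in\Sigma_0$, then
$B_ux=0$ for all $u\in Z\Sigma_0$.
\end{lem}

\begin{proof}
Let $g=\exp tZ$. Identifying $D$ with $\m$, we have
$B_{gv}=g\circ B_v\circ\Ad_g^{-1}$, and the outer factors have
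determinant~$1$. So $\det B_v$ is a nonzero $g$-invariant polynomial on
$\Sigma_0$. The eigenvalue $\ell(v)$ of $B_v$ on $x$ is a linear factor of
it, hence so is $\ell\circ g$. There are only finitely many linear factors
of a given norm, so $\ell\circ g=\ell$ for all $t$. Thus $\ell\circ Z=0$.
\end{proof}

\begin{lem}\label{notskew}
$J$ is not skew-symmetric.
\end{lem}

\begin{proof}
Suppose it is, and define $Y\in\so(V)$ by
\[
Y|_D=\tfrac12J,\qquad Yv=\ip{v}{e}Ze-\ip{v}{Ze}e\quad(v\in\Sigma).
\]
Then $Yp=e$, $Ye=Ze$ and $Y\nu\perp\nu$. We check~\eqref{II} on a spanning
set of $\Sigma$. For $v=p$ it is trivial. For $v\in\nu$ orthogonal to $Ze$
it says $JB_v+B_vJ=0$, which holds by~\eqref{special}. For $v=e$ it says
$B_{Ze}=J^2$. This is the symmetric part of the identity
$B_{Ze}=[Z|_D,J]+J^2$, which is~\eqref{II} for $Z$.

So $Y$ normalizes $\m$, and hence $\g'=\m+[\m,\m]$. By
Lemma~\ref{cyclic}(iii), $\g'p=T$, so the corresponding normal subgroup
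$G'$ of $G$ is transitive on $M$. For $g\in G'$ we have
$g^{-1}Yg\in Y+\g'$, whence $Ygp\in gT$. Thus $Y$ is everywhere tangent to
$M$, and $Y\in\h$ by the maximality of $G$. Now Lemma~\ref{two}, with $Y$
in place of $Z$, shows that $G$ is polar, a contradiction.
\end{proof}

\begin{lem}\label{pair}
There are $\xi,\eta\in\nu_0$ with $\ip{Z\xi}{\eta}=1$.
\end{lem}

\begin{proof}
Suppose instead that $Z\nu_0\perp\nu_0$. Then $Z\nu_0\subset\R e$, so
$\g\nu_0\subset T$ by~\eqref{split}. Equivalently, $\nu_0\perp\g\nu$.

\emph{The slice representation is not polar.} Let $\fb$ be a section of it,
and consider the skew form $\omega(a,b)=\ip{Za}{b}$ on $\fb$. The Weyl
group preserves $\omega$, because $\Ad_gZ\in Z+\g_p$ for $g\in G_p^0$. If
$r$ is normal to the mirror of a reflection in the Weyl group, then
$\omega(r,b)=\omega(-r,b)$ for $b$ in the mirror, so $\omega(r,\cdot)=0$.
These vectors $r$ and $\nu_0$ together span $\fb$. Hence $\omega=0$, and
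$G$ is polar by~\eqref{crit}, a contradiction.

\emph{The operator $J$ is skew-symmetric.} By Lemma~\ref{generic}(ii)
and~\eqref{I}, there are $\xi,\eta\in\nu$ with $\xi$ generic and
\[ [B_\xi,B_\eta]=\Omega. \]
Adding a large multiple of $\xi$ to $\eta$, and then multiples of $p$ to
both, we keep this relation and make both vectors generic and orthogonal to
$Ze$. The relation shows that
\[ S=J+B_\eta B_\xi\qquad\text{and}\qquad S'=J-B_\xi B_\eta \]
are symmetric and that $S+S'=J+J^t$. By~\eqref{special}, the product
$B_\xi S=B_\xi J+B_\xi B_\eta B_\xi$ is symmetric too, so $S$ commutes with
$B_\xi$.

Let $x$ be a common eigenvector of $S$ and $B_\xi$, with $B_\xi x=\mu x$.
We claim that $\ip{Jx}{x}=0$. Since $Z\xi\in\nu$, equation~\eqref{II} and
Lemma~\ref{generic}(ii) give
\[ \mu\ip{Jx}{x}=\ip{B_{Z\xi}x}{x}=-\ip{\alpha(x,x)}{Z\xi}=0. \]
This settles the case $\mu\neq0$. If $\mu=0$, then $Jx=Sx$, so $x$ is an
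eigenvector of $J$. By Lemma~\ref{generic}(i) it is also an eigenvector of
$B_a$ for all $a\in\nu_0$. Hence $Jx=B_{Zp}x=0$ by Lemma~\ref{eigen}, and
the claim is proved.

Summing over an orthonormal basis of such eigenvectors gives $\tr(JS)=0$.
The same argument for the pair $(\eta,-\xi)$ gives $\tr(JS')=0$. Therefore
\[ \tr\bigl((J+J^t)^2\bigr)=2\tr\bigl(J(S+S')\bigr)=0. \]
So $J+J^t=0$, contrary to Lemma~\ref{notskew}.
\end{proof}

\begin{lem}\label{four}
$\Sigma=Z\Sigma_0$, and this space has dimension four.
\end{lem}

\begin{proof}
Take $\xi,\eta$ from Lemma~\ref{pair}, so that $[B_\xi,B_\eta]=\Omega$
by~\eqref{I}. Put $U=Z\Sigma_0$, and let $W$ be the orthogonal complement
in $\Sigma$ of the four vectors $e$, $Ze$, $Z\xi$, $Z\eta$ of $U$.

Let $w\in W$. By~\eqref{I} the symmetric operator $B_w$ commutes with
$B_\xi$ and $B_\eta$, hence with $\Omega$. For $v\in\Sigma_0$,
equations~\eqref{I} and~\eqref{special} give
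\[ [B_v,B_w]=\ip{v}{e}\,\Omega B_w+\ip{Zv}{w}\,\Omega. \]
The right side commutes with $B_w$. Since $\mathrm{ad}\,B_w$ is
diagonalizable, both sides vanish. The case $v=e$ gives $\Omega B_w=0$, and
then the general case gives $w\perp U$. Thus $\Sigma=U\oplus W$ and
$\dim U\leq4$.

The image $\m w$ of $B_w$ is invariant under the $B_v$, $v\in\Sigma_0$, and
is annihilated by $\Omega$. By~\eqref{special} and~\eqref{I}, on this image
the $B_v$ agree with their transposes and commute. So it is spanned by
common eigenvectors, and Lemma~\ref{eigen} yields $B_u^tB_w=B_uB_w=0$ for
$u\in U$. In other words $\m U\perp\m W$, so that $\m(\m U)\subset U$.

Since also $\h U\subset U$, the subspace $U\oplus\m U$ is $G$-invariant. It
contains $e$, so it is all of $V$ by Lemma~\ref{cyclic}(ii), and
$\Sigma=U$. The skew map $Z$ is then invertible on $\Sigma$, so
$\dim\Sigma$ is even. It is at least three and at most four, hence four.
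\end{proof}

Thus $\dim\nu=3$, and part (a) is proved.

\subsection{Part (b)}
Let $M=Kp$ be an s-orbit, with $p\in\fa$. Each shape operator has $e$ as an
eigenvector, and $A_pe=-e$. So
\[ \fz'=\{q\in\fz_p:A_qe=0\} \]
is a hyperplane of $\fz_p$. Let $0\neq q\in\fz'$. The map $\sigma$
preserves $M$ and fixes $p$ and $q$, so it preserves the holonomy tube
$(M)_{q-p}=Kq$. By~\eqref{roots}, $T_q(Kq)$ is the image of $A_q$, which
lies in $D$. Thus $\sigma$ is $-\Id$ on $T_q(Kq)$. It then fixes the values
of the second fundamental form of $Kq$, and these span the normal space. We
conclude that
\begin{equation}\label{focal}
Kq\ \text{is symmetric and}\ T_q(Kq)=D\qquad(0\neq q\in\fz').
\end{equation}
By~\eqref{roots}, a root which is not orthogonal to one vector of $\fz'$ is
therefore orthogonal to no nonzero vector of $\fz'$. This forces
$\dim\fz'\leq1$, that is, $\dim\fz_p\leq2$.

\subsection{Part (c)}\label{partc}
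Suppose that $\dim\fz_p=2$, and let $q$ span $\fz'$. By~\eqref{focal},
$N=Kq$ is symmetric and $T=T_qN\oplus\R e$. Hence
\[ \Delta_q=\Delta_p\cup\{\pm\beta\},\qquad V_\beta=\R e \]
for a root $\beta$. The reflection in a root of $\Delta_p$ fixes $p$ and
$q$, so it fixes $\beta$. Thus $\{\pm\beta\}$ is an irreducible component
of $\Delta_q$, and the plane $\R\beta\oplus V_\beta$ is an irreducible
factor of the normal holonomy of $N$. Moreover $\beta\in\fz_p$, so
$p=tq+s\beta$ for some $s,t\in\R$. If $t\neq0$, we replace $q$ by $tq$ and
get $M=(N)_{s\beta}$. If $t=0$, we get $M=(N)_{s\beta-q}$.

In the second case $\dim\fz_\beta=2$. Outside type $A$, every dominant root
is a multiple of a fundamental weight. So $\Delta$ has type $A_{m-1}$, with
multiplicity one. Then $V$ is the space of traceless real symmetric
$m\times m$ matrices, and $p$ is conjugate to a multiple of
$\diag(1,-1,0,\dots,0)$. For $m=3$ we can avoid this case by using another
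of the three almost symmetries exhibited in subsection~\ref{partd}.

Conversely, let $N$ be symmetric, and let $0\neq\xi\in\nu_qN$ be a short
vector in a two-dimensional irreducible factor. The tangent space of
$(N)_\xi$ at $q+\xi$ is the sum of $T_qN$ and a line in $\nu_qN$. The
symmetry of $N$ at $q$ fixes $\xi$, so it preserves the tube, and it is an
almost symmetry at $q+\xi$. The same applies to every parallel translate of
$\xi$.

\subsection{Part (d)}\label{partd}
Suppose that $\dim\nu\geq3$ and that $\sigma'\neq\sigma$ is an almost
symmetry at $p$, fixing the tangent line $\R e'$. By Lemma~\ref{two}, $M$
is an orbit of an irreducible s-representation, so $G$ acts irreducibly.

The conditions $A_be=0$ and $A_be'=0$ are two linear equations for
$b\in\nu$, so they have a solution $b\neq0$. By~\eqref{shape}, the tangent
space $\g b$ of $Gb$ is orthogonal to $e$ and $e'$. Now $\sigma\sigma'$ is
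the identity on $\{e,e'\}^\perp$, and it preserves $Gb$ by
Lemma~\ref{cyclic}(i). It is thus an isometry of the connected manifold
$Gb$ that fixes a point and all tangent vectors there, so it fixes $Gb$
pointwise. But $Gb$ spans $V$. Hence $\sigma=\sigma'$, a contradiction.

If $\dim\nu=2$, then $M$ is an s-orbit by part (a). It is not a round
hypersphere, so $\dim\fa\geq2$. Hence $\nu=\fa=\fz_p$, and $M$ is almost
most singular.

Finally, consider the $SO(3)$-conjugacy class of a traceless diagonal
matrix with distinct eigenvalues. Its normal space consists of the
traceless diagonal matrices, and its tangent space is the sum of the three
off-diagonal lines. Conjugation by each of $\diag(-1,1,1)$,
$\diag(1,-1,1)$ and $\diag(1,1,-1)$ fixes the normal space and one of these
lines, and reverses the other two. These are three different almost
symmetries, and the proof of Theorem~\ref{struct} is complete. \qed

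\begin{rmk}\label{radial}
Let $M$ be the exceptional orbit in part (c). Its codimension exceeds two,
so its only almost symmetry at $\diag(1,-1,0,\dots,0)$ is conjugation by
$\diag(-1,-1,1,\dots,1)$. The fixed curve through this point is a circle
centered at the origin. Now suppose that $M=(N)_\xi$, where $N$ is
symmetric, $\dim N=\dim M-1$, and $\xi$ lies in a two-dimensional factor.
Then the symmetry of $N$ at a point $q$ is an almost symmetry of $M$ whose
fixed curve is a circle centered at $q$. This would give $N=\{0\}$.
\end{rmk}

\section{The classification of s-orbits}

We prove Theorem~\ref{classif}(a). Let $h\in\fa$ have integer inner
products with all roots. Multiplication by $(-1)^{\ip{\lambda}{h}}$ on the
root spaces $\fl_\lambda$ defines an automorphism $\Phi_h$ of $\fl$
(compare~\cite{BOR} and~\cite[\S4]{GO1}). It commutes with the Cartan
involution and fixes $\fa$. So it preserves every $K$-orbit, and it acts on
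$V_\lambda$ by the same sign.

In cases (i) and (ii), let $p$ be a multiple of the root $\beta$ and take
$h=2\beta/|\beta|^2$. Then $\ip{\lambda}{h}$ is zero or odd for all roots
$\lambda\neq\pm\beta$, so $\Phi_h$ is an almost symmetry at $p$. In case
(iii), put the two simple eigenvalues first and conjugate by
$\diag(-1,-1,1,\dots,1)$. In case (iv) the positive roots are
$\epsilon_1$, $\epsilon_2$, $\epsilon_1\pm\epsilon_2$, and we take
$h=\epsilon_1$. So all the listed orbits are almost symmetric.

Conversely, let $\sigma$ be an almost symmetry of $M=Kp$ at $p$.

\begin{lem}\label{auto}
The map $\sigma$ preserves each $V_\lambda$. If it agrees with some
$\Phi_h$ on $V_\lambda$ for all simple roots $\lambda$, then
$\sigma=\Phi_h|_V$.
\end{lem}

\begin{proof}
The group $G\supset K$ is irreducible and not transitive on the unit
sphere. For such a group, Simons' theorem~\cite{Si} says that a nonzero
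algebraic curvature tensor with values in $\g$ is that of an irreducible
symmetric space; in particular its scalar curvature is not zero. Apply this
to $R-\sigma\cdot R$, where $R(x,y)z=-[[x,y],z]$. This difference has
scalar curvature zero, so it vanishes. Therefore $\sigma$ extends to an
automorphism of $\fl$ which commutes with the Cartan involution and fixes
$\fa$. Both claims follow, because $\fl_\lambda$ projects isomorphically
onto $V_\lambda$ and the simple root spaces generate
$\sum_{\lambda>0}\fl_\lambda$.
\end{proof}

\subsection{Most singular orbits}
Choose simple roots making $p$ dominant, and let $\delta$ be the highest
root. Exactly one simple root $\gamma$ is not orthogonal to $p$; rescale so
that $\ip{\gamma}{p}=1$. By Lemma~\ref{auto}, $e$ lies in some $V_\beta$
with $\beta>0$. The reflections in the roots of $\Delta_p$ are induced by
$K_p$, which preserves $\R e$ by Theorem~\ref{struct}(d). So they fix
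$\beta$, and $\beta$ is a multiple of $p$. As the Dynkin diagram is
connected, $\beta\neq\gamma$. Hence $\sigma=\Phi_p$ by Lemma~\ref{auto}.

It follows that $\beta$ has multiplicity one, and that it is the only root
$\lambda$ with $\ip{\lambda}{p}$ positive and even. Every integer from $1$
to $\ip{\delta}{p}$ is a value of $\ip{\lambda}{p}$. So $\ip{\beta}{p}=2$,
that is, $p=2\beta/|\beta|^2$, and $\ip{\delta}{p}$ is $2$ or $3$. If it is
$2$, then $\beta=\delta$, which is case (i). If it is $3$, then $\Delta$
has a Cartan integer equal to $3$. So it is of type $G_2$ with $\beta$
short, which is case (ii).

\subsection{Almost most singular orbits}
Let $q$ and $\beta$ be as in subsection~\ref{partc}. Choose simple roots
making $q$ dominant, and rescale so that $\ip{\gamma}{q}=1$ for the one
simple root $\gamma$ not orthogonal to $q$. By~\eqref{focal} and
Lemma~\ref{auto}, $\sigma=\Phi_q$ and no root has $\ip{\lambda}{q}=2$. So
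$\gamma$ has coefficient one in the highest root. Since $\{\pm\beta\}$ is a
component of $\Delta_q$, one of $\pm\beta$ is an end node of the diagram
attached to $\gamma$. A node of coefficient one is attached to an end node
only in types $A$ and $B_2$, and in $B_2$ that end node is short. As
$\beta$ has multiplicity one and $\Delta_p=\Delta_q\setminus\{\pm\beta\}$,
we are in case (iii) or (iv). \qed

\section{The classification of non-s-orbits}

We prove Theorem~\ref{classif}(b). Here $G$ is not polar. By
Lemma~\ref{four}, $\dim\Sigma=4$, $\g_p\Sigma=0$, and $Z$ is invertible on
$\Sigma$. The algebra $\g_p$ is a hyperplane of $\h$ containing $[\h,\h]$.
It contains no nonzero ideal of $\g$, because $M$ is full.

\begin{lem}\label{isotypic}
Each nonzero isotypic component $E$ of the $\g_p$-module $\m\cong D$ is
reducible and satisfies $[E,E]\not\subset\g_p$.
\end{lem}

\begin{proof}
By~\eqref{II} the $B_v$ commute with $\g_p$, so they and their transposes
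preserve $E$. If $[E,E]\subset\g_p$, then $\Omega|_E=0$, so the $B_v$ are
symmetric and commute on $E$. They then have a common eigenvector. This
contradicts Lemma~\ref{eigen}, since $p\in Z\Sigma_0$ and $B_p=\Id$. So
$\Omega=[B_\xi,B_\eta]$ is nonzero on $E$, and the eigenspaces of $B_\xi$
split $E$.
\end{proof}

\subsection{The group}
Decompose $\g$ into its center $\h_0\oplus\m_0$ and irreducible symmetric
pairs $\g_i=\h_i\oplus\m_i$, $1\leq i\leq s$. (No simple ideal lies in
$\h$, as it would lie in $\g_p$.) By Lemma~\ref{cyclic}(iii), $s\geq1$.

Suppose first that $\h_1'=[\h_1,\h_1]\neq0$. This subalgebra of $\g_p$
fixes no nonzero vector of $\m_1$ and acts trivially on the other $\m_i$.
So $\m_1$ is a sum of isotypic components, and it is reducible under
$\g_p$. Hence the pair $(\g_1,\h_1)$ is Hermitian and
$\g_p=\h_1'\oplus\sum_{i\neq1}\h_i$. Lemma~\ref{isotypic} now gives
$\m_i=0$ for $i\neq1$, so $\g=\g_1$. The only irreducible Hermitian
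symmetric spaces with $\m_1$ reducible under $\h_1'\neq0$ are the complex
quadrics (see the list in~\cite[Ch.~X]{He}). Thus, for some $k\geq3$,
\begin{equation}\label{stiefel}
\g=\so(k+2),\qquad\h=\so(2)\oplus\so(k),\qquad\g_p=\so(k).
\end{equation}

Suppose next that $\h$ is Abelian. Then each $\g_i$ is $\su(2)$, and $\h$
rotates the planes $\m_i$ with linearly independent weights
$\theta_1,\dots,\theta_s$. By Lemma~\ref{isotypic}, for each $i$ the
hyperplane $\g_p$ is $\ker\theta_i$ or $\ker(\theta_i\pm\theta_j)$ for some
$j\neq i$. So $s\leq2$, and $\h_0$ lies in $\g_p$ and vanishes. If $s=2$,
then $\m_0$ is the whole trivial isotypic component, so it vanishes too,
and we have~\eqref{stiefel} with $k=2$. If $s=1$, then
\begin{equation}\label{small}
\g=\su(2)\oplus\R^c,\qquad\h=\R Z\subset\su(2),\qquad\g_p=0.
\end{equation}

\subsection{The representation}
In case~\eqref{stiefel}, $\so(k)$ acts trivially on $\Sigma$ and as
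$\R^k\oplus\R^k$ on $D$. The standard generator of $\so(2)$ is conjugate to
an elementary rotation in $\so(k)$. So it has rank four on $V$, with
nonzero eigenvalues $\pm\sqrt{-1}$. Being invertible on $\Sigma$, it
vanishes on $D$. Thus $V\cong\R^{k+2}\oplus\R^{k+2}$ as an $\h$-module, and
also as a $\g$-module, since $\h$ has maximal rank.

In case~\eqref{small}, $\dim V=c+6$. Each irreducible summand of $V$ is
$\sigma$-invariant and contains a nonzero component of $p$, so it meets
$\Sigma$ in a nonzero $Z$-invariant subspace. Hence there are at most two
summands, and $\su(2)$ acts nontrivially on each. The center acts
nontrivially on at least $c$ of them, and these have even dimension. So a
single summand would force $c=0$; but $\su(2)$ has no irreducible real
representation of dimension six. With two summands, the dimension forces
$c$ copies of $\C^2$ and $2-c$ copies of $\R^3$.

We have obtained the three representations of the theorem. In each of them
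the orbits of codimension three are the principal ones.

\subsection{The examples}
The almost symmetries are those of~\cite[\S8]{GO1}. In the first
representation, let $\sigma$ act by $\diag(1,1,-1,\dots,-1)$ on both
summands. In the other two, let $\sigma$ be complex conjugation, with
$\R^3$ viewed as the traceless Hermitian $2\times2$ matrices. Then $\sigma$
normalizes the group, and its fixed space $\Sigma$ is four-dimensional and
meets all orbits. At a point $p\in\Sigma$ of a principal orbit,
$T\cap\Sigma=\h p$ is a line. So $\nu\cap\Sigma$ has dimension three and
equals $\nu$. Hence $\sigma$ is an almost symmetry at $p$. \qed

\end{document}
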